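\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{disc}[thm]{Discussion}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\inc}{\subseteq}
\newcommand{\ct}{^{\mathrm{cont}}}
\newcommand{\ax}{^{\mathrm{ax}}}
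\newcommand{\KH}{^{\mathrm{KH}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}

\title{Big Cohen-Macaulay algebras of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an equidimensional complex affine algebraic set with coordinate ring $R$. We prove that some ring of continuous functions on $X$ is a big Cohen-Macaulay $R$-algebra if and only if $X$ is locally connected in codimension one. In particular, every normal affine variety has such a ring of functions. The same condition characterizes colon capturing for continuous closure and for axes closure. We then answer a question of Brenner and Steinbuch: there is a class of continuous functions, stable under sums, products, and pullback, that defines a closure operation of tight closure type. This operation is persistent and is trivial on smooth varieties. On normal varieties it captures colons and satisfies the Brian\c{c}on-Skoda theorem. An example shows that such a class cannot be big Cohen-Macaulay on all normal varieties at once, and cannot consist of smooth functions on $\C^2$.
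\end{abstract}

\subjclass[2020]{Primary 13C14, 13B22; Secondary 13A35, 14B05, 54C65}
\keywords{big Cohen-Macaulay algebra, continuous closure, axes closure, colon capturing, continuous selection}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $R$ be a reduced affine $\C$-algebra, let $X$ be its algebraic set, and write $\cC(X)$ for the ring of functions $X\to\C$ that are continuous in the Euclidean topology. Brenner \cite{Br} began the study of the \emph{continuous closure} $I\ct=I\cC(X)\cap R$ of an ideal $I$, and bounded it above by the \emph{axes closure} $I\ax$, which is tested on seminormal curves. Epstein and Hochster \cite{EH} proved that the two agree in many cases but not in all, and Koll\'ar \cite{Ko} found an algebraic description of $I\ct$. These results treat one linear system with polynomial coefficients at a time.

In this paper we ask for much more. Can one adjoin continuous functions to $R$ until \emph{every} relation on parameters, including the relations among the new functions, becomes trivial? Equivalently, is there a big Cohen-Macaulay algebra $B$ with $R\inc B\inc\cC(X)$? Big Cohen-Macaulay algebras exist by a theorem of Hochster and Huneke \cite{HH}. Their construction in characteristic $0$, like the ultraproduct construction of Schoutens \cite{Sch}, passes through characteristic $p$ and does not produce functions on $X$.

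Hartshorne's connectedness theorem \cite{Ha} suggests an obstruction. We shall prove that it is the only one: \emph{if $X$ is equidimensional, then $\cC(X)$ contains a big Cohen-Macaulay $R$-algebra if and only if $X$ is locally connected in codimension one.} This holds, in turn, if and only if continuous closure captures colons, and if and only if axes closure does. See Theorem~\ref{thm:main}. Thus every normal affine variety, and every Stanley-Reisner ring of a connected triangulated manifold, can be made Cohen-Macaulay by allowing more continuous functions on the same topological space.

Brenner and Steinbuch \cite{BS} showed that, for normal $R$, the tight closure of an ideal primary to a maximal ideal lies in its continuous closure. In the last remark of their paper they ask for a reasonable subclass of the continuous functions that defines a theory of tight closure type on normal affine $\C$-algebras, and in particular does not change ideals on smooth varieties. The full class is too large, since $x^2y^2\in(x^3,y^3)\ct$ in $\C[x,y]$. We construct algebras $\cT(X)\inc\cC(X)$, stable under pullback by all morphisms, such that \emph{the operation $I\mapsto I\cT(X)\cap R$ is trivial when $X$ is smooth, and captures colons and satisfies the Brian\c{c}on-Skoda theorem when $X$ is normal.} On parameter ideals of normal domains it equals the Koszul-Hironaka closure of \cite{EMRS}, which for these ideals reduces to tight closure modulo $p\gg0$. See Theorem~\ref{thm:class}. The class $\cT$ depends on choices, and we do not claim that it is canonical. Theorem~\ref{thm:negative} shows that the two most natural improvements are impossible: a pullback-stable class that captures colons can be neither big Cohen-Macaulay nor smooth on $\C^2$.

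The paper is organized as follows. In \S\ref{sec:dg} we build an abstract big Cohen-Macaulay algebra whose elements satisfy a triangular system of differential equations. The starting point is Roberts's observation \cite{Ro} that the derived global sections of a resolution of singularities form a Cohen-Macaulay complex. The multiplicative structure of this complex is used in \cite{IMSW} and \cite{EMRS}, and its maps to big Cohen-Macaulay algebras are studied in \cite{Sw}. We kill its higher cohomology by adjoining variables, as in Sullivan's models \cite{Su}.

The next three sections, which are the core of the paper, turn this algebra into a ring of functions. In \S\ref{sec:fiber} we show that its values at two points over the same point of $X$ differ by a \emph{bounded} element of a unipotent group. In \S\ref{sec:select} we deduce that the values can be chosen continuously on $X$. That argument follows the plan of successive approximation in Michael's selection theorems \cite{Mi}, with powers in a unipotent group in place of convex combinations. In \S\ref{sec:generic} we construct the functions that are substituted for the remaining free variables. The main theorem is proved in \S\ref{sec:main}, the class $\cT$ is constructed in \S\ref{sec:class}, and \S\ref{sec:negative} contains the negative example.

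It remains to fix terminology. A \emph{variety} is reduced but may be reducible, and we identify it with its set of complex points.

\begin{defn}\label{def:basic}
Let $X$ be an affine variety of pure dimension $r$, and let $R=\C[X]$.
\begin{enumerate}[label=(\alph*)]
\item An $R$-algebra $B$ is \emph{big Cohen-Macaulay} if, for every maximal ideal $\m$ of $R$, we have $\m B\neq B$ and every system of parameters of $R_\m$ is a regular sequence on $B_\m$.
\item A closure operation $^\#$ on $R$ \emph{captures colons} if $(f_1,\dots,f_{k-1}):_Rf_k\inc(f_1,\dots,f_{k-1})^\#$ whenever $(f_1,\dots,f_k)$ has height at least $k$.
\item $X$ is \emph{locally connected in codimension one} if, at each point, any two branches (irreducible components of the analytic germ) are joined by a chain of branches in which consecutive members meet in dimension $r-1$.
\end{enumerate}
\end{defn}

If $B$ is big Cohen-Macaulay, then $I\mapsto IB\cap R$ captures colons, as one checks at each maximal ideal.

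\section{Resolutions and differential graded algebras}\label{sec:dg}

In this section $X$ is affine of pure dimension $r$ and $R=\C[X]$. Complexes are graded cohomologically, and dg algebras are graded-commutative. We write $K^\bullet(\mathbf f)$ for the Koszul complex on $\mathbf f=f_1,\dots,f_k$, placed in degrees $0,\dots,k$.

\begin{defn}
A complex $M$ of $R$-modules is \emph{deep} if $H^i(K^\bullet(\mathbf f)\otimes M_\m)=0$ for $i<k$ whenever $\m$ is maximal and $f_1,\dots,f_k$ is part of a system of parameters of $R_\m$.
\end{defn}

Deep complexes are closed under extensions, direct sums, directed unions, and the shift $M\mapsto M[-1]$. The next lemma is essentially due to Roberts \cite{Ro}.

\begin{lemma}\label{lem:deep}
Let $Z\to X$ be projective, where $Z$ is smooth of pure dimension $r-c$ and each component of $Z$ is generically finite onto its image. Then $\RG(Z,\cO_Z)[-c]$ is deep.
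\end{lemma}

\begin{proof}
By Grauert-Riemenschneider vanishing \cite{GR}, $H^i(Z,\omega_Z)=0$ for $i>0$. Let $M=H^0(Z,\omega_Z)$, and let $\omega^\bullet$ be the normalized dualizing complex of $R$. Grothendieck duality gives $\RG(Z,\cO_Z)[-c]\simeq\RHom_R(M,\omega^\bullet)[-r]$. After localizing and tensoring with $K^\bullet(\mathbf f)$ we obtain
\[
\RHom(K^\bullet(\mathbf f)^\vee\otimes M_\m,\ \omega^\bullet_\m)[-r].
\]
The cohomology modules of the first argument lie in degrees $\le0$ and have dimension at most $r-k$. For a finitely generated module $M'$ one has $\operatorname{Ext}^i(M',\omega^\bullet_\m)=0$ when $i<-\dim M'$. Hence the displayed complex has no cohomology below degree $k$.
\end{proof}

\begin{disc}\label{disc:jou}
Every quasi-projective variety $Y$ has a \emph{Jouanolou torsor}: a torsor $J\to Y$ under a vector bundle such that $J$ is affine \cite[Lemme 1.5]{Jo}. Let $\Omega(J)$ be the dg algebra of global sections of the relative de Rham complex $\Omega^\bullet_{J/Y}$. Its degree $0$ part is $\C[J]$. If $Y$ lies over $X$, the differential is $R$-linear, and $\Omega(J)$ represents $\RG(Y,\cO_Y)$ by the Poincar\'e lemma for affine space. Vector bundle torsors over an affine scheme are trivial. So if $J'\to Y'$ is another Jouanolou torsor, every morphism $Y'\to Y$ lifts to $J'\to J$, and a lifting induces a map $\Omega(J)\to\Omega(J')$ of dg algebras.
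\end{disc}

\begin{disc}\label{disc:D}
Fix a \emph{regular alteration} $Y\to X$, by which we mean a surjective map as in Lemma~\ref{lem:deep} with $c=0$. Fix also a map $\Sigma\to X$ as in that lemma with $c=1$, together with two $X$-morphisms $\alpha,\beta:\Sigma\to Y$. The role of $\Sigma$ is to link the branches of $X$. It may be empty, and it will be empty when $X$ is normal.

Choose Jouanolou torsors $J\to Y$ and $J_\Sigma\to\Sigma$, and liftings $\alpha,\beta:J_\Sigma\to J$. Let $\C[\tau,\dd\tau]$ be the de Rham algebra of the line, and put
\[
D=\bigl\{(a,a')\in\Omega(J)\times\bigl(\Omega(J_\Sigma)\otimes_\C\C[\tau,\dd\tau]\bigr):\ a'|_{\tau=0}=\alpha^*a,\ \ a'|_{\tau=1}=\beta^*a\bigr\}.
\]
This is a dg $R$-algebra in degrees $\ge0$. The projection $D\to\Omega(J)$ is surjective, and its kernel is quasi-isomorphic to $\Omega(J_\Sigma)[-1]$. By Lemma~\ref{lem:deep}, $D$ is deep.
\end{disc}

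\begin{defn}
A \emph{tower} over $D$ is a dg algebra $A=\bigcup_nA_n$ with $H^i(A)=0$ for $i>0$, where $A_0=D$ and $A_{n+1}=A_n\otimes_\C\operatorname{Sym}(W_n)$. Here $W_n$ is a graded vector space of countable dimension in degrees $\ge0$, $\operatorname{Sym}$ is the free graded-commutative algebra, and $\dd W_n\inc A_n$.
\end{defn}

Towers exist: let $\dd$ send a basis of $W_n$ to cocycles that represent a basis of $\bigoplus_{i>0}H^i(A_n)$. Given a tower, let $P=\C[u_1,u_2,\dots]$ be the polynomial ring on the adjoined variables of degree $0$. Then $A^0=D^0\otimes_\C P$, and evaluation at a point $j\in J$ gives a ring homomorphism $e_j:A^0\to P$.

\begin{prop}\label{pr:tower}
Let $A$ be a tower over $D$, and let $B=H^0(A)\inc A^0$.
\begin{enumerate}[label=(\alph*)]
\item The complex $A/D$ is deep.
\item $B$ is a big Cohen-Macaulay $R$-algebra.
\item The map $B\to\C[J]\otimes_\C P$ is injective. Hence, if $b\ne0$ is in $B$, then $e_j(b)\neq0$ for all $j$ in a nonempty Zariski open subset of $J$.
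\end{enumerate}
\end{prop}

\begin{proof}
Filter $A_{n+1}$ by polynomial degree in $W_n$. The successive quotients are direct sums of complexes $A_n[-i]$ with $i\ge0$. By induction $A_n$ and $A_{n+1}/A_n$ are deep, and therefore so are $A$ and $A/D$.

The inclusion $B\to A$ is a quasi-isomorphism, so $B$ is deep. Thus the first Koszul homology of every partial system of parameters $f_1,\dots,f_k$ on $B_\m$ vanishes, and $f_k$ is a nonzerodivisor on $B_\m/(f_1,\dots,f_{k-1})B_\m$. If $j$ lies over the point $\m$, then $e_j$ kills $\m B$ but not $1$. This proves (b).

For (c), choose a nonzerodivisor $f\in R$ that vanishes on the image of $\Sigma$. It kills the kernel of $D^0\otimes P\to\C[J]\otimes P$, and by (b) it is a nonzerodivisor on $B$.
\end{proof}

\begin{disc}[the unipotent group]\label{disc:U}
We have $A^1=(D^1\otimes P)\oplus(D^0\otimes P\otimes W^1)$, where $W^1$ is spanned by the variables of degree $1$. Let $\theta_n$ be the component of $\dd u_n$ in the first summand. It involves finitely many of the $u_i$, all adjoined at earlier stages. We may therefore number the variables so that $\theta_n$ involves only $u_1,\dots,u_{n-1}$. Assign integer weights $0<w_1<w_2<\cdots$ to them, and let $P_w$ be the finite-dimensional span of the monomials of weight at most $w$. We choose the weights so that $\theta_n\in D^1\otimes P_{w_n-1}$. Taking the first component of the equation $\dd b=0$, we get
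\begin{equation}\label{eq:flat}
\dd_Db+\theta b=0\quad\text{for }b\in B,\qquad\text{where }\theta=\sum_n\theta_n\frac{\partial}{\partial u_n}.
\end{equation}
No integrability condition on $\theta$ is asserted or needed.

Let $U$ be the group of $\C$-algebra automorphisms $g$ of $P$ with $g(u_n)-u_n\in P_{w_n-1}$ for all $n$. Its image $U_w$ in $GL(P_w)$ is a unipotent algebraic group, and on $P_w$ the operator $\theta$ is an element of $D^1\otimes\operatorname{Lie}(U_w)$. Give $U=\varprojlim U_w$ the inverse limit of the Euclidean topologies. The map $U\to U_w$ has a continuous section, obtained by fixing the variables of weight greater than $w$. The powers $g^\tau=\exp(\tau\log g)$ define a continuous map $U\times[0,1]\to U$.

Choose a $\C$-basis $b_1,b_2,\dots$ of $B$, with $b_i\in D^0\otimes P_{c_i}$. Then $U$ acts coordinatewise on $N=\prod_iP_{c_i}$, and
\[
e:J\to N,\qquad e(j)=(e_j(b_1),e_j(b_2),\dots)
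\]
is continuous for the product topology. Fix a norm on each factor, and let $|v|_m$ be the largest norm of the first $m$ coordinates of $v\in N$. We write $v\equiv_mv'$ if $|v-v'|_m=0$.
\end{disc}

\section{Comparing two points of a fiber}\label{sec:fiber}

A regular function on a connected projective variety is constant. We need an analogue for solutions of \eqref{eq:flat}, with bounds that hold even where the fibers degenerate. The change of gauge in the proof is of a kind familiar from the work of Kuranishi and K.-T.~Chen.

\begin{keylem}\label{lem:key}
Let $Y\to X'$ be a projective morphism of varieties with geometrically connected fibers, where $X'$ is affine, and let $J\to Y$ be a Jouanolou torsor. Let $G$ be a unipotent algebraic group with Lie algebra $\g$, and let $M$ be a finite-dimensional representation of $G$. Suppose that $b\in\C[J]\otimes M$ and $\theta\in\Omega^1(J)\otimes\g$ satisfy $\dd b+\theta b=0$. Then for each compact $K\inc J$ there is a compact $L\inc G$ such that $b(j')\in L\,b(j)$ whenever $j,j'\in K$ have the same image in $X'$.
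\end{keylem}

\begin{proof}
\emph{Reduction to an arc.} We may assume that $K$ is semialgebraic. View $G$ as a closed group of unitriangular matrices, and put
\[
\nu(j,j')=\inf\{\|g\|:g\in G,\ b(j')=g\,b(j)\}\in[0,\infty].
\]
We must show that $\nu$ is bounded on the compact set $K\times_{X'}K$. Suppose not. Apply the analytic curve selection lemma \cite[8.1.13]{BCR} to the graph of the semialgebraic function $1/(1+\nu)$. We get a real-analytic arc $(j(t),j'(t))$, $0\le t<\epsilon$, in this set such that $1/(1+\nu)\to0$ along it as $t\to0^+$. The arc defines points $j,j'\in J(V)$ with the same image in $X'(V)$, where $V=\C\{t\}$ is the ring of convergent power series.

To reach a contradiction it suffices to find $g\in G(V)$ with $b(j')=g\,b(j)$. In doing so we may replace $t$ by a root of $t$. By Puiseux's theorem, this allows arbitrary finite extensions of the fraction field of $V$.

\emph{Reduction to a reduced closed fiber.} The geometric generic fiber of $Y_V=Y\times_{X'}\Spec V$ is connected. After a finite extension, the images of $j$ and $j'$ are therefore joined by a chain of rational points of the generic fiber in which consecutive points lie on a common geometrically irreducible component. These points extend to $V$-points of $Y_V$, by properness, and lift to $J(V)$. So we may assume that the images of $j$ and $j'$ lie on one such component.

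Let $Z$ be the normalization of the closure of this component, taken with its reduced structure. After another extension both points lift to $Z(V)$. Now extract an $n$th root of $t$, where $n$ is divisible by the multiplicities of all components of the closed fiber, and normalize again. The closed fiber $Z_0$ becomes generically reduced by Abhyankar's lemma, and hence reduced, since $Z$ is normal. The scheme $Z$ is flat and projective over $V$, and $H^0(Z,\cO_Z)=V$. So $Z_0$ is connected and $H^0(Z_0,\cO_{Z_0})=\C$. It follows that $t$ is a nonzerodivisor on $H^1(Z,\cO_Z)$, which is therefore free over $V$.

The scheme $J_Z=J\times_YZ$ is affine, since $Z\to Y_V$ is finite, and $j,j'$ lift to $J_Z(V)$. Let $E$ be the complex of global sections of $\Omega^\bullet_{J_Z/Z}$. Then $H^0(E)=V$, and $H^1(E)=H^1(Z,\cO_Z)$ is free. The module $E^2$ is also free: its filtration by polynomial degree along the fibers of $J_Z\to Z$ has finitely generated torsion-free quotients. Hence $\dd E^1\inc E^2$ is free, and so is $E^1/\dd E^0$. Thus $\dd E^0$ is a direct summand of $E^1$, and there is a $V$-linear map
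\[
h:E^1\to\{f\in E^0:f(j)=0\}\quad\text{with}\quad h(\dd f)=f-f(j).
\]

\emph{Change of gauge.} Pull $b$ and $\theta$ back to $E$. For $g\in G(E^0)$, the equation $\dd b+\theta b=0$ is preserved when $(b,\theta)$ is replaced by
\[
(gb,\ g\theta g^{-1}-\dd g\,g^{-1}).
\]
Let $\g=\g^1\supseteq\g^2\supseteq\cdots$ be the lower central series. Suppose that $\xi=h(\theta)$ lies in $E^0\otimes\g^p$, and take $g=\exp\xi$. The new form is congruent to $\theta-\dd\xi$ modulo $E^1\otimes\g^{p+1}$, so its image under $h$ lies in $E^0\otimes\g^{p+1}$. After finitely many steps we have $g\in G(E^0)$ for which the new pair $(\tilde b,\tilde\theta)$ satisfies $h(\tilde\theta)=0$.

In a basis of $M$ in which $\g$ is strictly triangular, $\dd\tilde b_i=-\sum_{l<i}\tilde\theta_{il}\tilde b_l$. If $\tilde b_l\in V$ for all $l<i$, then applying $h$ gives $\tilde b_i=\tilde b_i(j)\in V$. So all coordinates of $\tilde b=gb$ lie in $V$. Therefore $b(j')=g(j')^{-1}g(j)\,b(j)$, as required.
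\end{proof}

\begin{disc}\label{disc:choice}
We now specify the data of Discussion~\ref{disc:D}. Let $X'$ be the normalization of $X$, and let $Y\to X'$ be a projective resolution of singularities. Its fibers are geometrically connected, by Zariski's theorem. For each irreducible component of $X'\times_XX'$ of dimension $r-1$, choose an irreducible closed subvariety of $Y\times_XY$ that is generically finite onto it, and take a projective resolution of that subvariety. Let $\Sigma$ be the disjoint union of these resolutions, with $\alpha$ and $\beta$ the two projections to $Y$.

The branches of $X$ at $x$ correspond to the points of $X'$ over $x$. If the branches of $p$ and $p'$ meet in dimension $r-1$, then $X'\times_XX'$ has dimension $r-1$ at $(p,p')$. In that case $(p,p')$ is the image of a point of $\Sigma$.
\end{disc}

\begin{prop}\label{pr:transport}
Suppose that $X$ is locally connected in codimension one. Choose $Y$ and $\Sigma$ as in Discussion~\ref{disc:choice}, and choose any tower. For each $m$ and each compact $K\inc J$ there is a compact $L\inc U$ with the following property: if $j,j'\in K$ have the same image in $X$, then $e(j')\equiv_mg\,e(j)$ for some $g\in L$.
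\end{prop}

\begin{proof}
Let $G=U_w$, where $w=\max(c_1,\dots,c_m)$. It suffices to find $L$ in $G$. The vector $b=(b_1,\dots,b_m)$ satisfies \eqref{eq:flat}. Project that equation to $\Omega(J)$. The Key Lemma then gives the assertion for pairs $j,j'$ with the same image in $X'$.

Next project it to $\Omega(J_\Sigma)\otimes\C[\tau,\dd\tau]$ and take the coefficient of $\dd\tau$. We get an ordinary differential equation
\[
\partial b/\partial\tau+a(\sigma,\tau)\,b=0\qquad(\sigma\in J_\Sigma),
\]
where $a$ is regular with values in $\operatorname{Lie}(G)$. Its fundamental solution from $\tau=0$ to $\tau=1$ is a continuous map $g:J_\Sigma\to G$ with $e(\beta(\sigma))\equiv_mg(\sigma)\,e(\alpha(\sigma))$.

Since $\Sigma\to X$ is proper, there is a compact $K_\Sigma\inc J_\Sigma$ that maps onto the part of $\Sigma$ lying over the image of $K$. Let $j,j'\in K$ lie over $x$. By hypothesis there are $\sigma_1,\dots,\sigma_n\in K_\Sigma$ such that the two members of each pair
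\[
(j,\alpha(\sigma_1)),\quad(\beta(\sigma_1),\alpha(\sigma_2)),\quad\dots,\quad(\beta(\sigma_n),j')
\]
have the same image in $X'$. We may take $n$ less than the number of branches at $x$, which is bounded on $X$. Apply the first paragraph to $K\cup\alpha(K_\Sigma)\cup\beta(K_\Sigma)$ and the second to $K_\Sigma$. The required element is a product of boundedly many elements of a fixed compact set.
\end{proof}

\section{A selection theorem for orbits of unipotent groups}\label{sec:select}

We keep the group $U$ and the space $N$ of Discussion~\ref{disc:U}. The remaining hypotheses of this section are topological.

\begin{thm}\label{thm:select}
Let $X$ be a closed subset of $\R^q$, let $\pi:Y\to X$ be a proper continuous surjection of metric spaces, and let $e:Y\to N$ be continuous. Assume:
\begin{enumerate}
\item[$(*)$] for each $m$ and each compact $X_0\inc X$ there is a compact $L_*\inc U$ such that, whenever $\pi(y)=\pi(y')\in X_0$, we have $e(y')\equiv_mg\,e(y)$ for some $g\in L_*$.
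\end{enumerate}
Then there is a continuous map $s:X\to N$ such that for all $y\in Y$ and all $m$ there exists $g\in U$ with $s(\pi(y))\equiv_mg\,e(y)$.
\end{thm}

We obtain $s$ as a limit of discontinuous maps with smaller and smaller jumps. Let $S\inc X$, and let $L\inc U$ be compact. A map $s:S\to N$ is an \emph{$L$-section} if $s(x)\in L\,e(\pi^{-1}(x))$ for all $x\in S$. It is \emph{$(m,\delta)$-continuous at $x$} if $|s(x')-s(x)|_m\le\delta$ for all $x'\in S$ near $x$. We omit ``at $x$'' when this holds at every point of $S$. A \emph{modulus} is a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(t)\to0$ as $t\to0$.

If $gv\equiv_kv$, then $g^\tau v\equiv_kv$ for all $\tau$, since the first $k$ coordinates of $g^\tau v-v$ are polynomials in $\tau$ that vanish at the integers. By compactness, when $g$ and $v$ range over compact sets and $k\le m$, there is a modulus $\rho$ with
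\begin{equation}\label{eq:power}
|g^\tau v-v|_k\le\rho(|gv-v|_k)\qquad(0\le\tau\le1).
\end{equation}
This inequality is our substitute for convexity.

\begin{lemma}[patching]\label{lem:patch}
Given $m$ and compact sets $X_0\inc X$ and $L\inc U$, there are a compact set $L'\supseteq L$ and a modulus $\rho$ with the following property. Let $\delta>0$, and let $s_1,s_2$ be $(m,\delta)$-continuous $L$-sections on open subsets $S_1,S_2$ of $X_0$. Then there is an $(m,\rho(\delta))$-continuous $L'$-section $s$ on $S_1\cup S_2$ that equals $s_1$ off $S_2$, equals $s_2$ off $S_1$, and satisfies
\[
|s-s_1|_k\le\rho\bigl(\delta+|s_2-s_1|_k\bigr)
\]
at each point of $O=S_1\cap S_2$, for all $k\le m$.
\end{lemma}

\begin{proof}
All compact sets, constants, and moduli in this proof depend only on $m$, $X_0$, and $L$. By $(*)$, for each $x\in O$ there is $h\in LL_*L^{-1}$ with $hs_1(x)\equiv_ms_2(x)$. Then $|hs_1-s_2|_m\le C\delta$ near $x$, for a constant $C$. Since $O$ has covering dimension at most $q$, we can choose elements $h_1,h_2,\dots$ of $LL_*L^{-1}$ and continuous functions $\tau_a:O\to[0,1]$ with locally finite supports such that:
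\begin{itemize}
\item $|h_as_1-s_2|_m\le C\delta$ wherever $\tau_a\ne0$;
\item at each point at most $q+1$ of the $\tau_a$ are nonzero, and at least one equals $1$.
\end{itemize}
Define continuous maps $O\to U$ by $\omega_0=1$ and
\[
\omega_a=(h_a\omega_{a-1}^{-1})^{\tau_a}\,\omega_{a-1}.
\]
Locally this sequence is eventually constant, so its limit $\omega$ is continuous.

Fix $x\in O$. At the last index $a$ with $\tau_a(x)=1$ we have $\omega_a(x)=h_a$, and after that the value changes at most $q$ times. So $\omega(x)$ and the intermediate values lie in a fixed compact set. At each of these changes apply \eqref{eq:power} with $g=h_a\omega_{a-1}^{-1}$ and $v=\omega_{a-1}s_1$. Since $|gv-v|_m\le C\delta+|\omega_{a-1}s_1-s_2|_m$, we obtain a modulus $\rho_1$ with
\begin{equation}\label{eq:omega}
|\omega s_1-s_2|_m\le\rho_1(\delta)\quad\text{on }O.
\end{equation}

Choose a continuous $\tau:S_1\cup S_2\to[0,1]$ that is $0$ near $S_1-S_2$ and $1$ near $S_2-S_1$. Then $\omega^\tau$, extended by $1$, is continuous on $S_1$ and has values in a fixed compact set. Put $s=\omega^\tau s_1$ where $\tau<1$, and $s=s_2$ where $\tau=1$. This is an $L'$-section for a suitable $L'$.

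Where $\tau<1$, the map $s$ is $(m,C'\delta)$-continuous for a constant $C'$. Near $S_2-S_1$ it equals $s_2$. Suppose that $x\in O$ and $\tau(x)=1$. As $x'\to x$ we have $\tau(x')\to1$, so $|\omega^\tau s_1-\omega s_1|_m\le\delta$ near $x$. By \eqref{eq:omega}, $s$ is then $(m,2\delta+\rho_1(\delta))$-continuous at $x$.

Finally, $|\omega s_1-s_1|_k\le\rho_1(\delta)+|s_2-s_1|_k$ on $O$, and \eqref{eq:power} gives the bound on $|s-s_1|_k$.
\end{proof}

\begin{lemma}[reducing the jumps]\label{lem:improve}
Given $m$ and compact sets $X_0\inc X$ and $L\inc U$, there are a compact set $L'\supseteq L$ and a modulus $\rho$ with the following property. Let $k\le m$ and $\eta>0$, and let $s$ be an $L$-section on $X_0$ that is $(k,\eta)$-continuous at each point of a closed set $F\inc X_0$. Then for every $\delta>0$ there is an $(m,\delta)$-continuous $L'$-section $s'$ on $X_0$ with $|s'-s|_k\le\rho(\eta)$ on $F$.
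\end{lemma}

\begin{proof}
Fix $x_0\in X_0$. For $x\in X_0$ choose $y(x)\in\pi^{-1}(x)$, and let $y_0(x)$ be a point of $\pi^{-1}(x_0)$ nearest to it. By properness, the distance between these two points tends to $0$ as $x\to x_0$. By $(*)$ there is $g(x)\in LL_*$ with $g(x)\,e(y_0(x))\equiv_ms(x_0)$. Then $s^{x_0}(x)=g(x)\,e(y(x))$ is an $LL_*$-section, and $|s^{x_0}(x)-s(x_0)|_m\to0$ as $x\to x_0$.

Let $0<\delta'\le\eta$. Choose a neighborhood of $x_0$ on which $|s^{x_0}-s(x_0)|_m\le\delta'/2$. If $x_0\notin F$, shrink it so that it misses $F$. If $x_0\in F$, shrink it so that $|s-s(x_0)|_k\le\eta$ on it. On this neighborhood $s^{x_0}$ is $(m,\delta')$-continuous, and $|s^{x_0}-s|_k\le2\eta$ at the points of $F$.

The resulting cover of $X_0$ has a finite open refinement that splits into $q+1$ families of pairwise disjoint sets. (Take a fine triangulation of $\R^q$, use the open stars of the vertices of its barycentric subdivision, and group them by the dimension of the corresponding simplex.) The sections on the members of one family form a single $(m,\delta')$-continuous section on their union. Join these $q+1$ sections by $q$ applications of Lemma~\ref{lem:patch}.

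We get an $L'$-section $s'$ on $X_0$ that is $(m,\rho(\delta'))$-continuous and satisfies $|s'-s|_k\le\rho(\eta)$ on $F$. Here $L'$ and $\rho$ depend only on $m$, $X_0$, and $L$, because the number of applications is fixed. It remains to take $\delta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Let $X_n=\{x\in X:\|x\|\le n\}$. Put $L_1=\{1\}$, and let $L_{n+1}$ and $\rho_n$ be given by Lemma~\ref{lem:improve} for $n$, $X_n$, and $L_n$. Having fixed all of these, choose positive numbers $\delta_n\to0$ with $\rho_{n+1}(\delta_n)\le2^{-n}$.

Let $s_0$ be any $L_1$-section on $X$. We construct $L_{n+1}$-sections $s_n$ on $X$ that are $(n,\delta_n)$-continuous at the points of $X_{n-1}$. Apply Lemma~\ref{lem:improve} to the restriction of $s_{n-1}$ to $X_n$, with $F=X_{n-2}$ (which is empty for $n=1$) and $\delta=\delta_n$, and extend the result by $s_0$ outside $X_n$. For $n\ge2$ we get
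\[
|s_n-s_{n-1}|_{n-1}\le\rho_n(\delta_{n-1})\le2^{1-n}\quad\text{on }X_{n-2}.
\]
Each coordinate of $s_n$ therefore converges uniformly on compact sets. The limit $s$ is continuous because $\delta_n\to0$.

By $(*)$, the projections of all the $s_n(\pi(y))$ to the first $m$ factors lie in the orbit of the projection of $e(y)$. Orbits of a unipotent group on an affine variety are closed \cite[Theorem 2]{Ros}, so the projection of $s(\pi(y))$ lies in that orbit too.
\end{proof}

\begin{cor}\label{cor:phi}
In the situation of Proposition~\ref{pr:transport} there is an $R$-algebra homomorphism $\varphi:B\to\cC(X)\otimes_\C P$ whose specializations $\varphi_x:B\to P$ have the following property. For every $x\in X$, every $j\in J$ over $x$, and every finite subset of $B$, there is $g\in U$ such that $\varphi_x=g\circ e_j$ on that subset.
\end{cor}

\begin{proof}
The torsor $J\to Y$ has a continuous section, by a partition of unity. Compose it with $e$. Condition $(*)$ holds by Proposition~\ref{pr:transport}. Let $\varphi$ be the $\C$-linear map that sends $b_i$ to the $i$th coordinate of the map $s$ of Theorem~\ref{thm:select}. The stated property holds for one $j$ over $x$, and so for all of them by Proposition~\ref{pr:transport}. It implies that each $\varphi_x$ is multiplicative and restricts on $R$ to evaluation at $x$.
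\end{proof}

\section{Algebraically independent continuous functions}\label{sec:generic}

Substituting any continuous functions for the variables $u_n$ turns $\varphi$ into a homomorphism $B\to\cC(X)$. We want a substitution that creates no relations, even among several different pullbacks.

\begin{lemma}\label{lem:generic}
Let $\mathbb E$ be a countable disjoint union of Euclidean spaces, and let $\Lambda$ be a countable set of continuous functions $\mathbb E\to\C$. There are continuous functions $\psi_1,\psi_2,\ldots:\mathbb E\to\R$ with the following property.

Let $\gamma_1,\dots,\gamma_k:[0,1]\to\mathbb E$ be $C^1$ arcs with distinct initial points and nonzero initial velocities. Let $Q_t$ be a polynomial in variables $z_{in}$ $(1\le i\le k,\ n\ge1)$ whose coefficients are functions of $t\in[0,1]$ in the ring generated by the $C^1$ functions and the functions $\lambda\circ\gamma_i$, $\lambda\in\Lambda$. If $Q_t$ vanishes at $z_{in}=\psi_n(\gamma_i(t))$ for all $t$, then $Q_0=0$.
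\end{lemma}

\begin{proof}
We apply Baire's theorem in the Fr\'echet space $C(\mathbb E,\R)^\N$. Suppose that $(\gamma,Q)$ is a counterexample for $\psi$. Restrict it to a short initial interval, rescale that interval to $[0,1]$, and multiply $Q$ by a constant. Write $\|\cdot\|$ for the largest absolute value of a coefficient. We can then find an integer $M$, disjoint closed balls $\Delta_1,\dots,\Delta_k$ with rational centers and radii, coordinate functions $\ell_i$ on $\Delta_i$ (up to sign), and a finite set $\Lambda_0\inc\Lambda$ such that:
\begin{enumerate}
\item $\gamma_i$ is an $M$-Lipschitz map into $\Delta_i$, and $\ell_i\gamma_i(t')-\ell_i\gamma_i(t)\ge(t'-t)/M$ for $t<t'$;
\item $Q_t$ has degree at most $M$, involves only the $z_{in}$ with $n\le M$, and $\|Q_0\|=1$;
\item $\|Q_t-Q_{t'}\|\le M\mu(M|t-t'|)$, where $\mu(t)-t$ is the largest of the moduli of continuity of the members of $\Lambda_0$ on the balls $\Delta_i$.
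\end{enumerate}
There are countably many choices of $k$, $M$, $\Delta_i$, $\ell_i$, and $\Lambda_0$. Fix one. The set $\cK$ of all pairs $(\gamma,Q)$ satisfying (1)--(3) is compact, by the Arzel\`a-Ascoli theorem. Hence the set $F$ of those $\psi$ for which $Q_t(\psi_n(\gamma_i(t)))$ vanishes identically for some $(\gamma,Q)\in\cK$ is closed. It suffices to show that $F$ has empty interior.

Fix $\psi$ and $\epsilon>0$. For $(\gamma,Q)\in\cK$ the polynomial $w\mapsto Q_0(\psi_n(\gamma_i(0))+\epsilon w_{in})$ is nonzero. By compactness, its largest absolute value on the cube $[-1,1]^{kM}$ has a positive lower bound on $\cK$. So there is $\eta\in(0,1)$ such that each $(\gamma,Q)\in\cK$ has a point $w$ in the cube with
\[
Q_t\bigl(\psi_n(\gamma_i(t))+\epsilon w'_{in}\bigr)\neq0\quad\text{whenever }t\le\eta\text{ and all }|w'_{in}-w_{in}|\le\eta.
\]

By (1), for every $l>0$ there are $a>0$ and $l'>0$, independent of $\gamma$, such that each interval of length $l$ contains an interval of length $l'$ on which $\sin(a\,\ell_i\gamma_i(t))$ is within $\eta$ of any prescribed number in $[-1,1]$. Apply this $kM$ times in succession, starting with $l=\eta$. We obtain frequencies $a_{in}$ such that, for every $\gamma$ satisfying (1), the curve $(\sin(a_{in}\ell_i\gamma_i(t)))_{i,n}$, $0\le t\le\eta$, passes within $\eta$ of every point of the cube.

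For $n\le M$ put $\psi'_n=\psi_n+\epsilon\sin(a_{in}\ell_i)$ on $\Delta_i$, and extend continuously so that $|\psi'_n-\psi_n|\le\epsilon$ on $\mathbb E$. Leave the other $\psi_n$ unchanged. Then $\psi'\notin F$.
\end{proof}

\section{Connectedness in codimension one is the only obstruction}\label{sec:main}

\begin{thm}\label{thm:main}
Let $R$ be a reduced equidimensional affine $\C$-algebra with algebraic set $X$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is locally connected in codimension one.
\item There is a big Cohen-Macaulay $R$-algebra $B$ with $R\inc B\inc\cC(X)$.
\item Continuous closure captures colons in $R$.
\item Axes closure captures colons in $R$.
\end{enumerate}
When they hold, $B$ may be taken countably generated, and may be taken to be a domain if $R$ is one. In particular, all of this applies when $R$ is a normal domain.
\end{thm}

\begin{proof}
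We may assume that $r=\dim X\ge1$.

$(1)\Rightarrow(2)$. Let $B$ and $\varphi$ be as in Corollary~\ref{cor:phi}. By Proposition~\ref{pr:tower}, $B$ is big Cohen-Macaulay, and it is a domain if $X$ is irreducible. It has countable dimension over $\C$. Embed $X$ as a closed subvariety of an affine space $\mathbb E$, and let $\Lambda$ consist of continuous extensions to $\mathbb E$ of the coefficients of the $\varphi(b_i)$. With $\psi_n$ as in Lemma~\ref{lem:generic}, define an $R$-algebra homomorphism
\begin{equation}\label{eq:Phi}
\Phi:B\to\cC(X),\qquad\Phi(b)(x)=\varphi_x(b)\bigl(\psi_1(x),\psi_2(x),\dots\bigr).
\end{equation}
Let $b\neq0$. By Proposition~\ref{pr:tower}(c), $e_j(b)\neq0$ for some $j$ over a smooth point $x$ of $X$. Then $\varphi_x(b)\neq0$, by Corollary~\ref{cor:phi}. Choose a smooth arc $\gamma$ in $X$ that leaves $x$ with nonzero velocity. Lemma~\ref{lem:generic}, with $k=1$ and $Q_t=\varphi_{\gamma(t)}(b)$, shows that $\Phi(b)\ne0$. So $\Phi$ is injective.

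$(2)\Rightarrow(3)\Rightarrow(4)$. These hold because $IB\cap R\inc I\ct\inc I\ax$.

$(4)\Rightarrow(1)$. Let $\widetilde R$ be the ring of elements $h$ of the normalization of $R$ for which $R:_Rh$ has height at least $2$. This is the $S_2$-ification of $R$; it is module-finite over $R$ and satisfies $S_2$ \cite[5.10--5.11]{EGA}. Given $h\in\widetilde R$, choose $f_1,f_2\in R:_Rh$ such that $f_1$ is a nonzerodivisor and $(f_1,f_2)$ has height at least $2$. Since $f_2(f_1h)=f_1(f_2h)$, condition (4) gives $f_1h\in(f_1R)\ax$.

By \cite[Corollary 7.18]{EH}, $(f_1R)\ax=f_1R^{\mathrm{sn}}\cap R$, where $R^{\mathrm{sn}}$ is the seminormalization. Hence $\widetilde R\inc R^{\mathrm{sn}}$, and the variety $\widetilde X$ of $\widetilde R$ maps to $X$ by a finite bijection. The analytic local rings of $\widetilde X$ satisfy $S_2$, so their spectra are connected in codimension one by Hartshorne's theorem \cite{Ha}. A finite bijection preserves branches and the dimensions of their intersections. This proves (1).
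\end{proof}

\begin{example}
Let $R$ be the Stanley-Reisner ring of a pure simplicial complex. The branches at a point with support $\sigma$ correspond to the facets containing $\sigma$. Condition (1) says that every link of dimension at least $1$, including the complex itself, is connected. So $R$ has a big Cohen-Macaulay algebra of continuous functions exactly when the conditions on $\widetilde H_0$ in Reisner's criterion \cite{Re} hold. The higher homology of the links, which can prevent $R$ from being Cohen-Macaulay, plays no role. A triangulated torus is an example.
\end{example}

\section{A theory of tight closure type defined by continuous functions}\label{sec:class}

Let $R$ be an affine domain, let $Y\to\Spec R$ be a resolution, and let $I=(f_1,\dots,f_k)$. The \emph{Koszul-Hironaka closure} of \cite{EMRS} is
\[
I\KH=\ker\Bigl(R\to H^k\bigl(K^\bullet(\mathbf f)\otimes\RG(Y,\cO_Y)\bigr)\Bigr).
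\]
The kernel is unchanged if $Y$ is replaced by a regular alteration $Y'$ that dominates it, since $\RG(Y,\cO_Y)\to\RG(Y',\cO_{Y'})$ is split by a multiple of the trace.

\begin{thm}\label{thm:class}
One can assign to every complex affine variety $X$ a ring $\cT(X)$, with $\C[X]\inc\cT(X)\inc\cC(X)$, so that the following statements hold. Here $I^\cT$ denotes $I\cT(X)\cap\C[X]$.
\begin{enumerate}[label=(\alph*)]
\item For every morphism $\gamma:S\to X$ we have $\gamma^*\cT(X)\inc\cT(S)$. Hence $I\mapsto I^\cT$ is a persistent closure operation.
\item If $X$ is irreducible, each element of $I^\cT$ lies in $IB'$ for some big Cohen-Macaulay $\C[X]$-algebra $B'$. If $X$ is smooth, then $I^\cT=I$ for every ideal $I$.
\item If $X$ is irreducible and normal, then $\cT(X)$ contains a big Cohen-Macaulay $\C[X]$-algebra. Hence $^\cT$ captures colons.
\item Let $X$ be irreducible and normal, and let $I$ be generated by $k$ elements. Then $I^\cT$ contains the integral closure of $I^k$. If $I$ has height $k$, then $I^\cT=I\KH$.
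\end{enumerate}
\end{thm}

\begin{proof}
Up to isomorphism there are countably many normal affine $\Qb$-domains $R_\nu$. For each of them choose, over $\Qb$, a projective resolution, a Jouanolou torsor, and a tower, with $\Sigma=\emptyset$. Write $X_\nu$, $Y_\nu$, $J_\nu$, $A_\nu$, $B_\nu$, and $P^{(\nu)}$ for the objects obtained by extending scalars to $\C$. Each $X_\nu$ is irreducible and normal, so Corollary~\ref{cor:phi} provides a map $\varphi_\nu$.

Let $\mathbb E$ be a disjoint union of affine spaces, one containing each $X_\nu$. Let $\Lambda$ consist of continuous extensions of the coefficients of the $\varphi_\nu(b)$, for all $\nu$ and all $b$ in a basis of $B_\nu$. One application of Lemma~\ref{lem:generic} gives functions $\psi_n$, and \eqref{eq:Phi} gives maps $\Phi_\nu:B_\nu\to\cC(X_\nu)$. Define $\cT(X)$ to be the $\C[X]$-subalgebra of $\cC(X)$ generated by all the functions
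\[
\Phi_\nu(b)\circ\gamma,\qquad b\in B_\nu,\quad\gamma:X\to X_\nu\text{ a morphism over }\C.
\]
Part (a) is clear.

(b) Let $X$ be irreducible, and suppose that $f=\sum_lf_lt_l$ with $f\in\C[X]$, $f_l\in I$, and $t_l\in\cT(X)$. The $t_l$ involve finitely many distinct morphisms $\gamma_i:X\to X_{\nu_i}\inc\mathbb E$, $1\le i\le k$. We may assume that these are nonconstant, since constant morphisms contribute only constants. Lift the $t_l$ to elements $\tilde t_l$ of
\[
T=\C[X]\otimes_\C B_{\nu_1}\otimes_\C\cdots\otimes_\C B_{\nu_k},
\]
and put $\xi=f-\sum_lf_l\tilde t_l\in T$. For $x\in X$, let $Q_x\in P^{(\nu_1)}\otimes\cdots\otimes P^{(\nu_k)}$ be the image of $\xi$ under evaluation at $x$ and the maps $(\varphi_{\nu_i})_{\gamma_i(x)}$. This polynomial vanishes at the point $(\psi_n(\gamma_i(x)))_{i,n}$.

There is a dense Zariski open set $X^\circ$ of smooth points at which the values $\gamma_i(x)$ are distinct and the differentials of the $\gamma_i$ are nonzero. For $x\in X^\circ$, choose a smooth arc from $x$ whose initial velocity is killed by none of these differentials. Lemma~\ref{lem:generic}, applied to the images of the arc, gives $Q_x=0$. By Corollary~\ref{cor:phi},
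\begin{equation}\label{eq:vanish}
(\mathrm{ev}_x\otimes e_{j_1}\otimes\cdots\otimes e_{j_k})(\xi)=0
\end{equation}
for all $x\in X^\circ$ and all $j_i\in J_{\nu_i}$ over $\gamma_i(x)$.

Choose an irreducible regular alteration $Y'\to X$ that dominates a given resolution of $X$ and on which each $\gamma_i$ lifts to $Y'\to Y_{\nu_i}$. Choose a Jouanolou torsor $J'\to Y'$ and a tower $A'$ over $\Omega(J')$, and let $B'=H^0(A')$. Liftings $J'\to J_{\nu_i}$ give maps of dg algebras $\Omega(J_{\nu_i})\to A'$. They extend, one stage at a time, to maps $A_{\nu_i}\to A'$, because every cocycle of positive degree in $A'$ is a coboundary. We obtain a $\C[X]$-algebra homomorphism $\chi:T\to B'$.

If $j'\in J'$ has image $j_i\in J_{\nu_i}$, then the composite of $A_{\nu_i}^0\to A'^0$ with $e_{j'}$ factors through $e_{j_i}$. So \eqref{eq:vanish} shows that $e_{j'}(\chi(\xi))=0$ for all $j'$ over $X^\circ$. By Proposition~\ref{pr:tower}(c), $\chi(\xi)=0$. Hence $f\in IB'$, and $B'$ is big Cohen-Macaulay.

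If $X$ is smooth, we may assume by (a) that it is irreducible. A big Cohen-Macaulay algebra over a regular ring is faithfully flat \cite[6.7]{HH}, so $f\in I$.

(c) We may assume that $\dim X\geq1$. There is a finitely generated $\Qb$-subalgebra $\Theta\inc\C$, with fraction field $K$, such that $\C[X]=R_K\otimes_K\C$ for an affine $K$-algebra $R_K$. By faithful flatness $R_K$ is a normal domain. Adjoin generators of $R_K$ to $\Theta$ and normalize. The result is isomorphic to some $R_\nu$, and $\C[X]=R_\nu\otimes_\Theta\C$. In particular, $X$ is a closed subvariety of $X_\nu$.

Apply the flat base change $\Theta\to\C$ to the data chosen over $R_\nu$. We obtain a resolution $Y\to X$, a Jouanolou torsor $J\inc J_\nu$, and a tower $A$ over $\Omega(J)$ with
\[
B:=H^0(A)=B_\nu\otimes_{\C[X_\nu]}\C[X].
\]
By Proposition~\ref{pr:tower}, $B$ is big Cohen-Macaulay. Restricting $\Phi_\nu$ to $X$ gives a $\C[X]$-algebra homomorphism $B\to\cT(X)$. Suppose that $b\in B_\nu$ has nonzero image in $B$. Then $e_j(b)\neq0$ for some $j\in J$ over a smooth point of $X$. As in the proof of Theorem~\ref{thm:main}, an arc in $X$ from that point shows that $\Phi_\nu(b)|_X\neq0$. So $B\to\cT(X)$ is injective.

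(d) Put $R=\C[X]$, and keep the notation of (c). Since $H^k(K^\bullet(\mathbf f)\otimes A)=B/IB$, we have
\[
I\KH\inc IB\cap R\inc I^\cT.
\]
The integral closure of $I^k$ lies in $I\KH$ by \cite[Theorem B]{EMRS}. We recall the reason. On a resolution where $I\neq0$ generates $\cO(-H)$, the sheaves $K^i(\mathbf f)\otimes\cO(-iH)$ form an exact subcomplex of $K^\bullet(\mathbf f)\otimes\cO$, and elements integral over $I^k$ are sections of its last term.

Suppose that $I$ has height $k$. By Proposition~\ref{pr:tower}(a), $H^{k-1}(K^\bullet(\mathbf f)\otimes A'/\Omega(J'))=0$ for every tower $A'$ as in (b). Thus $H^k(K^\bullet(\mathbf f)\otimes\Omega(J'))\to B'/IB'$ is injective, and $IB'\cap R=I\KH$. The proof of (b) now gives $I^\cT\inc I\KH$.
\end{proof}

\begin{rmk*}
For an ideal of height $k$ with $k$ generators, the reduction of $I\KH$ modulo $p\gg0$ is the tight closure of the reduction of $I$ \cite[Theorem C]{EMRS}. So $\cT$ computes tight closure for parameter ideals of normal domains. We make no such claim for arbitrary ideals.
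\end{rmk*}

\section{A negative example}\label{sec:negative}

One might hope to combine Theorems~\ref{thm:main} and~\ref{thm:class}, so that the rings $\cT(X)$ are themselves big Cohen-Macaulay. One might also hope to use only smooth functions on smooth varieties. A single morphism rules out both.

\begin{thm}\label{thm:negative}
There are a normal affine fourfold $X$ and a morphism $\gamma:\C^2\to X$ with the following property. Let $F$ be a ring with $\C[X]\inc F\inc\cC(X)$ such that $I\mapsto IF\cap\C[X]$ captures colons. Then $\gamma^*F$ is not contained in any big Cohen-Macaulay algebra of continuous functions on $\C^2$, and $\gamma^*F$ contains a function that is not of class $C^3$.
\end{thm}

\begin{proof}
Let $T=\C[t,x,y,z]/(y^2z-x^3-x^2z-tz^3)$. This irreducible threefold hypersurface is singular only along the line $x=y=z=0$, so it is normal. Grade $T[a,b]$ by giving $t$ degree $0$, giving $x,y,z$ degree $1$, and giving $a,b$ degree $-1$. Let $R=\C[X]$ be the part of degree $0$. It is a normal affine domain of dimension $4$.

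The elements $ya$, $zb$, and $yb-za$ vanish together only where $a=b=0$ or $x=y=z=0$. The image of this locus in $X$ is a line, so they generate an ideal of height $3$ in $R$. The identity
\[
(x^2ab)(yb-za)=(xb)^2(ya)-(xa)^2(zb)
\]
and colon capturing show that $x^2ab\in(ya,zb)F$.

Define $\gamma$ on $\C^2$, with coordinates $u,v$, by
\[
t=0,\quad a=b=1,\quad x=v(u^2-v^2),\quad y=u(u^2-v^2),\quad z=v^3.
\]
Then $x^2=yg+zh$ for some $g,h\in\gamma^*F$. Since $\gamma(v,v)=\gamma(-v,v)$, we have $g(v,v)=g(-v,v)$. There is also the polynomial identity $x^2=y\cdot uv^2-z\cdot x$. Subtracting, we get
\begin{equation}\label{eq:rel}
y\,(g-uv^2)+z\,(h+x)=0.
\end{equation}

Suppose that $g$ and $h$ lie in a big Cohen-Macaulay algebra of continuous functions. The ideal $(z,y)$ of $\C[u,v]$ has height $2$, so $g=uv^2+v^3w$ with $w$ continuous. Then $w(-v,v)-w(v,v)=2$ for all $v\neq0$. Letting $v\to0$ gives a contradiction.

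Suppose instead that $g$ and $h$ are of class $C^3$. Since $y$ and $z$ are cubic forms, \eqref{eq:rel} remains true when $g$ and $h$ are replaced by their Taylor polynomials of degree $3$ in $u,v,\bar u,\bar v$. As $y$ and $z$ are coprime, the Taylor polynomial of $g$ is $uv^2+cv^3$ for some $c\in\C$. Then $g(v,v)-g(-v,v)=2v^3+o(|v|^3)$, which is again a contradiction.
\end{proof}

\end{document}
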